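\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Var}{Var}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SPSP}{\Sigma\Pi\Sigma\Pi}

\title{Depth Reductions for Syntactically Multilinear Circuits\\ without Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Oliveira and Saptharishi showed that a multi-$k$-ic circuit of size $s$ in $n$ variables has an equivalent multi-$k$-ic $\SPSP$ circuit of size $s^{O(\sqrt{kn/\log s})}$, and an equivalent one of product-depth $\Delta$ and size $s^{O(\Delta\cdot(kn/\log s)^{1/\Delta})}$. Their proof first rebuilds the circuit in balanced form, following Valiant, Skyum, Berkowitz and Rackoff.

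We give a short, self-contained proof of both theorems, over every field, that works on the given circuit. We sort the gates into levels by rounding the sum of their formal individual degrees down to a multiple of $t$. Inside a positive level the computation is linear, and each coefficient of this linear map has fewer than $2^t$ monomials or exactly that many at worst. Substituting from one level to the next yields the depth-$4$ circuit.
\end{abstract}

\section{Introduction}

An algebraic circuit over a field $\mathbb{F}$ is a directed acyclic graph with one output gate. Its leaves carry variables $x_1,\dots,x_n$ or constants, and its other gates add or multiply their inputs. Its size is its number of edges. We are concerned with circuits in which no variable is raised to a high power, even formally.

\begin{definition}[Multi-$k$-ic circuits]
A circuit is \emph{multi-$k$-ic} if every gate has formal degree at most $k$ in each variable. For $k=1$ this says that the inputs of a product gate never share a variable, and the circuit is called \emph{syntactically multilinear}.
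\end{definition}

A $(\Sigma\Pi)^\Delta$ circuit has $2\Delta$ alternating layers of sums and products, with a sum on top. The case $\Delta=2$ is called depth-$4$.

\paragraph{Depth reductions.}
Building on Hyafil~\cite{Hya79}, Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR83} showed that a circuit of size $s$ for a polynomial of degree $d$ can be \emph{balanced}: at a cost polynomial in $s$ and $d$, the degree can be made to drop by a constant factor across each product gate. Raz and Yehudayoff~\cite{RY08} balanced syntactically multilinear circuits. Agrawal and Vinay~\cite{AV08} used balancing to reach depth-$4$, and the work of Koiran~\cite{Koi12} and Tavenas~\cite{Tav15} brought the resulting size down to $(snd)^{O(\sqrt d)}$. Chillara, Kumar, Saptharishi and Vinay~\cite{CKSV16} simplified the passage from a balanced circuit to depth-$4$.

\paragraph{The multilinear case.}
For syntactically multilinear circuits of size $\poly(n)$ and degree $\Theta(n)$, these results give size $\exp(O(\sqrt n\log n))$. Kumar, Oliveira and Saptharishi~\cite{KOS19} improved this to $\exp(O(\sqrt{n\log n}))$, which matches a lower bound of Raz and Yehudayoff~\cite{RY09}. Most of their proof is spent on a new balancing theorem, in which the number of variables takes the place of the degree. The purpose of this note is to show that no balancing is needed.

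\subsection{Results}

We reprove the two main theorems of~\cite{KOS19}. The field is arbitrary, $k,n,\Delta\ge1$ and $s\geq 2$ are unrestricted, logarithms are in base $2$, and all implied constants are absolute.

\begin{theorem}[\cite{KOS19}]\label{thm:four}
If an $n$-variate polynomial has a multi-$k$-ic circuit of size $s$, then it has a multi-$k$-ic $\SPSP$ circuit of size $s^{O(\sqrt{kn/\log s})}$.
\end{theorem}

\begin{theorem}[\cite{KOS19}]\label{thm:delta}
If an $n$-variate polynomial has a multi-$k$-ic circuit of size $s$, then it has a multi-$k$-ic $(\Sigma\Pi)^\Delta$ circuit of size $s^{O(\Delta\cdot(kn/\log s)^{1/\Delta})}$.
\end{theorem}

Our circuit for Theorem~\ref{thm:delta} also has size $s^{O(\Delta+(kn/\log s)^{1/\Delta})}$. This gain comes only from sharing subcircuits, which can be done in the construction of~\cite{KOS19} as well.

\subsection{Proof Overview}

Take $k=1$. Call the number of variables below a gate its \emph{weight}. A polynomial of weight less than $t$ has at most $2^t$ monomials. So it suffices to write the output as a polynomial of degree $O(n/t)$ in $\poly(s)$ polynomials of weight less than $t$. Expanding everything then costs $s^{O(n/t)}+\poly(s)\cdot2^{O(t)}$, and we take $t=\sqrt{n\log s}$.

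The obvious attempt is to cut the circuit once, at weight $t$. As Tavenas~\cite{Tav15} points out, this fails on the comb $x_1(x_2(x_3\cdots))$, where the part above the cut still has degree about $n-t$. Balancing is the usual way to get rid of combs. We instead cut at \emph{every} multiple of $t$, which breaks the comb into blocks of at most $t$ variables.

\paragraph{Inside a level.}
Call the gates between two consecutive cuts a \emph{level}. Above the lowest cut, a product gate cannot have both inputs in its own level, because weights add. Each such level therefore computes a linear function of the values that enter it from below. The coefficient linking a gate $v$ to a gate $u$ of the same level involves only variables that lie below $u$ but not below $v$. There are fewer than $t$ of these, so the coefficient needs no further processing.

\paragraph{Between levels.}
The values entering a level are gates of lower levels, or products of two such gates. We substitute for them recursively. An induction on the level shows that every resulting product has $O(n/t)$ factors.

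\paragraph{Relation to earlier proofs.}
The coefficients above are the gate quotients of~\cite{VSBR83,AJMV98}, and the linearity behind them goes back to~\cite{Hya79,VSBR83}. Cutting at regular intervals is familiar from the depth reduction of branching programs~\cite{Koi12}. Expanding a low-degree top circuit by brute force is from~\cite{AV08,Tav15}, and our count of factors is a variant of the counts in~\cite{Tav15,CKSV16}. The weight function and the $2^t$ bound on monomials are taken from~\cite{KOS19}. Ramya and Rao~\cite{RR19} obtain products of polynomials in few variables from syntactically multilinear branching programs, with a weaker size bound. In a set-multilinear setting, a recent preprint~\cite[Appendix~C]{Pre26} cuts parse trees directly into pieces with holes.

The simplification here comes from taking quotients \emph{only between gates of the same level}. In~\cite{KOS19}, quotients may have large weight and must be decomposed in turn. That requires snipped proof-trees, an ordering of the inputs of product gates, a separate frontier for each gate, and a second decomposition identity. The balanced circuit is then unfolded by an argument with two progress measures. All of this is replaced by Lemmas~\ref{lem:level} and~\ref{lem:factors}, and no outside result is used.

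\section{Preliminaries}

We write $[u]$ for the polynomial computed at a gate $u$. We say that $v$ is \emph{below} $u$ if it lies in the subcircuit rooted at $u$, which includes $u$ itself. Every gate is below the output. A leaf may feed any layer. Parallel edges are allowed, and the inputs of a gate are counted with multiplicity. The coordinatewise order on $\mathbb{N}^n$ is written $\preceq$.

\begin{definition}[Degree vector and weight]
The vector $\Var(u)\in\mathbb{N}^n$ of formal individual degrees is $0$ at a constant leaf, and is the $i$-th unit vector at a leaf $x_i$. At a product gate it is the sum of the vectors of the inputs, and at a sum gate it is their coordinatewise maximum. The \emph{weight} $w(u)$ is the sum of the coordinates of $\Var(u)$. For a circuit $C$, we write $\Var(C)$ and $w(C)$ for the values at its output.
\end{definition}

If $v$ is below $u$ then $\Var(v)\preceq\Var(u)$. Hence $C$ is multi-$k$-ic exactly when $\Var(C)\preceq(k,\dots,k)$, and in that case $w(C)\le kn$. We say that $C'$ \emph{simulates} $C$ if it computes the same polynomial and $\Var(C')\preceq\Var(C)$. A circuit that simulates a multi-$k$-ic circuit is itself multi-$k$-ic.

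\begin{observation}\label{obs:expand}
Every circuit $C$ is simulated by a $\Sigma\Pi$ circuit of size at most $2\cdot4^{w(C)}$.
\end{observation}
\begin{proof}
Let $\Var(C)=(d_1,\dots,d_n)$ and $w=w(C)$. Each monomial of the output has exponent vector $\preceq\Var(C)$, so there are at most $\prod_i(1+d_i)\le2^{w}$ monomials. Write out their sum, using at most $w+2\le 2^{w+1}$ edges for each.
\end{proof}

Call a circuit \emph{binary} if its product gates have fan-in two and its sum gates have fan-in one or two. Splitting wide gates and bypassing unary ones turns a circuit of size $s$ into a binary circuit with at most $2s$ gates that simulates it. Doubling $s$ affects only the implied constants in our theorems. So from now on \emph{$C$ is a binary circuit with at most $s$ gates, where $s\ge4$}.

\section{Decomposition inside a level}

Fix a real number $t>1$, and define the \emph{level} of a gate by
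\[
  \ell(u)=\lfloor w(u)/t\rfloor .
\]
Leaves have level $0$, and no gate has a higher level than a gate it feeds. Since weights add at product gates,
\begin{equation}\label{eq:super}
  \ell(p)+\ell(q)\le\ell(u)\qquad\text{whenever } u=p\times q .
\end{equation}
In particular, if one input of a product gate has the same level as the gate, then the other input has level $0$.

For a gate $v$ of positive level, let $b_v$ be the value that enters its level at $v$:
\[
  b_v=\begin{cases}
    \text{the sum of $[p]$ over the inputs $p$ with $\ell(p)<\ell(v)$,} & \text{if $v$ is a sum gate,}\\
    [p]\cdot[q], & \text{if $v=p\times q$ and $\ell(p),\ell(q)<\ell(v)$,}\\
    0, & \text{otherwise.}
  \end{cases}
\]

\begin{definition}[Quotients inside a level]
Let $\ell(v)\ge1$, and let $U_v$ be the set of gates $u$ such that $v$ is below $u$ and $\ell(u)=\ell(v)$. Modify $C$ as follows: turn $v$ into the leaf $1$, and at each sum gate in $U_v\setminus\{v\}$ delete any input edge that comes from outside $U_v$. For $u\in U_v$, let $C_{u,v}$ be the subcircuit rooted at $u$ in the modified circuit, and let $[u:v]$ be the polynomial it computes. For $u\notin U_v$, put $[u:v]=0$.
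\end{definition}

Every gate of $U_v\setminus\{v\}$ has an input in $U_v$, namely any input that has $v$ below it. So $C_{u,v}$ is again a binary circuit with at most $s$ gates. If the gate is a product, its other input has level $0$ by~\eqref{eq:super}, and the modification changes nothing below that input.

\begin{lemma}\label{lem:level}
For every gate $u$ of positive level,
\begin{equation}\label{eq:main}
  [u]=\sum_{v\,:\,\ell(v)=\ell(u)}[u:v]\cdot b_v .
\end{equation}
Moreover, if $u\in U_v$ then
\begin{equation}\label{eq:var}
  \Var(C_{u,v})+\Var(v)\preceq\Var(u),
\end{equation}
and consequently $w(C_{u,v})\le w(u)-w(v)<t$.
\end{lemma}

Informally, the gates of one level satisfy a triangular linear system with constant terms $b_v$, and~\eqref{eq:main} is its solution.

\begin{proof}
Both statements are proved by induction on $u$, from the leaves upwards.

Let $p$ range over the inputs of $u$ that have the same level as $u$; there may be none. Put $m_p=1$ if $u$ is a sum gate, and $m_p=[q]$ if $u=p\times q$. The definitions give
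\[
  [u]=b_u+\sum_p m_p\,[p],
  \qquad\text{and}\qquad
  [u:v]=\sum_p m_p\,[p:v]\quad\text{for $v\ne u$ of level $\ell(u)$.}
\]
Substitute~\eqref{eq:main} for each $[p]$ in the first equation. By the second equation, the coefficient of $b_v$ for $v\neq u$ is $[u:v]$. Since $[p:u]=0$, the coefficient of $b_u$ is $1=[u:u]$. This proves~\eqref{eq:main}.

Inequality~\eqref{eq:var} holds for $u=v$, as $C_{v,v}$ is a constant. Let $u\ne v$. If $u$ is a sum gate, each surviving input $p$ satisfies $\Var(C_{p,v})+\Var(v)\preceq\Var(p)\preceq\Var(u)$, and we take the maximum over $p$. If $u=p\times q$ with $p\in U_v$, we add $\Var(q)$ to both sides of the inequality for $p$. Finally, $w(u)-w(v)<t$ because $u$ and $v$ have the same level.
\end{proof}

\section{Reduction to depth four}

The \emph{pieces} of $C$ are the circuits $C_{u,v}$, together with the subcircuits of $C$ rooted at gates of level $0$. There are at most $s^2$ pieces. Each is a binary circuit with at most $s$ gates and weight less than $t$. Let $D(0)=1$, and let $D(\ell)=4\ell-1$ for $\ell\ge1$.

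\begin{lemma}\label{lem:factors}
For every gate $u$, the polynomial $[u]$ is a sum of products $P_1\cdots P_j$ of pieces, where each product satisfies
\[
  j\le D(\ell(u))\qquad\text{and}\qquad \Var(P_1)+\dots+\Var(P_j)\preceq\Var(u).
\]
\end{lemma}
\begin{proof}
We use induction on $\ell=\ell(u)$. If $\ell=0$, the subcircuit rooted at $u$ is a piece. Let $\ell\ge1$. By~\eqref{eq:main}, $[u]$ is a sum of terms of the forms
\[
  [u:v]\cdot[p]\qquad\text{and}\qquad[u:v]\cdot[p]\cdot[q],
\]
where $u\in U_v$, the gates $p,q$ have level less than $\ell$, and $p$ feeds the sum gate $v$ (first form) or $v=p\times q$ (second form). Expand $[p]$ and $[q]$ by the induction hypothesis and multiply out.

In each resulting product, the degree vectors of the factors other than $C_{u,v}$ add up to at most $\Var(v)$. By~\eqref{eq:var}, the total is at most $\Var(u)$.

It remains to count factors. If the term has the second form and both $p$ and $q$ have positive level, then by~\eqref{eq:super} their number is at most
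\[
  1+(4\ell(p)-1)+(4\ell(q)-1)\le4\ell-1 .
\]
In every other case it is at most $1+D(\ell-1)+1\le4\ell-1$.
\end{proof}

\begin{corollary}\label{cor:top}
Let $r\ge1$ and $w(C)\le rt$. Suppose that every piece is simulated by a $(\Sigma\Pi)^{\Delta-1}$ circuit of size at most $S$. Then $C$ is simulated by a $(\Sigma\Pi)^{\Delta}$ circuit of size at most $s^{14r}+s^2S$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:factors} to the output gate, whose level is at most $r$. Each product has at most $4r$ factors. Collecting identical sequences of pieces leaves a linear combination of at most $(s^2+1)^{4r}\le s^{12r}$ products. Each of them, with its coefficient, takes at most $4r+2\le s^{2r}$ edges in the top two layers. Feed these layers with one copy of the simulating circuit of each piece that occurs. By the second condition of Lemma~\ref{lem:factors}, the resulting circuit has degree vector $\preceq\Var(C)$.
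\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Put $r=\sqrt{kn/\log s}$ and $t=\sqrt{kn\log s}$, so that $w(C)\le kn=rt$ and $2^t=s^r$. If $r<1$, then $w(C)\le t$, and Observation~\ref{obs:expand} already gives size $2\cdot4^t=s^{O(r)}$. If $r\ge1$, then $t\ge\log s>1$. By Observation~\ref{obs:expand}, every piece is simulated by a $\Sigma\Pi$ circuit of size at most $2\cdot4^t=2s^{2r}$. Corollary~\ref{cor:top} then gives a $\SPSP$ circuit of size $s^{O(r)}$ that simulates $C$, and is therefore multi-$k$-ic.
\end{proof}

\subsection{Reduction to higher depths}

A piece has no more gates than $C$, so the same step can be applied to it.

\begin{lemma}\label{lem:delta}
Let $r\ge1$ and $\Delta\ge1$. Every binary circuit with at most $s$ gates and weight at most $r^\Delta\log s$ is simulated by a $(\Sigma\Pi)^\Delta$ circuit of size at most $s^{14r+3\Delta}$.
\end{lemma}
\begin{proof}
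For $\Delta=1$, Observation~\ref{obs:expand} gives size at most $2s^{2r}$. For $\Delta\ge2$, take $t=r^{\Delta-1}\log s>1$. The induction hypothesis applies to every piece. Corollary~\ref{cor:top} then gives size at most $s^{14r}+s^2\cdot s^{14r+3(\Delta-1)}\le s^{14r+3\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Put $r=(kn/\log s)^{1/\Delta}$, so that $w(C)\le kn=r^\Delta\log s$. If $r\ge1$, apply Lemma~\ref{lem:delta}. If $r<1$, then $1\le kn\le r\log s$, and so $s^r\geq2$. In this case Observation~\ref{obs:expand}, padded with unary gates, gives size at most $2s^{2r}+2\Delta$. In both cases the new circuit simulates $C$, and its size is bounded both by $s^{O(\Delta r)}$ and by $s^{O(\Delta+r)}$.
\end{proof}

\section{Open problems}

Our argument bypasses the balancing theorem of~\cite{KOS19} and does not reprove it. Each round of Lemma~\ref{lem:delta} can multiply the number of distinct pieces by $s^2$, so at logarithmic depth we get only quasi-polynomial size. Is there an equally short argument by levels that keeps the number of pieces polynomial across all rounds?

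The main question raised in~\cite{KOS19} is untouched by this note. It asks for an explicit multilinear polynomial whose syntactically multilinear depth-$4$ circuits need size $\exp(\omega(\sqrt{n\log n}))$. By Theorem~\ref{thm:four}, such a polynomial has no syntactically multilinear circuits of polynomial size.

\end{document}
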